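\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\med}{med}

\title{\bf A Lyapunov Function for Fictitious Play\\ in Near-Potential Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a game that is close to a potential game, fictitious play raises the potential far from equilibria but may lower it near them. Candogan, Ozdaglar and Parrilo showed that, if there are finitely many equilibria, the empirical frequencies still converge to an explicit neighborhood of them. Their proof is a five-step analysis of excursions from nested sets of approximate equilibria.

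We give a one-page proof. We flatten the potential around each equilibrium by taking a median of three functions. The result is nondecreasing along play, up to summable errors, and the theorem follows by summing one inequality. The proof covers the whole parameter range of the original one, gives a smaller radius, and removes one of its two thresholds.
\end{abstract}

\section{Introduction}

Fictitious play \citep{brown} is one of the oldest models of how players might arrive at a Nash equilibrium. It can cycle in general games \citep{shapley}, but in potential games its empirical frequencies approach the equilibrium set \citep{msfp}. The reason is short: the potential is bounded, and each update raises it in proportion to the players' regret, up to a summable error.

\citet{cop} extended this result to games within distance $\delta$ of a potential game. Their main theorem on fictitious play\footnote{This is Theorem 6.2 of arXiv:1107.4386, and Theorem 5.2 of the journal version. We follow the statement and numbering of the arXiv version. Their results on better response and logit response dynamics are not treated here.} concerns an $M$-player game with finitely many equilibria. It says that there are $\bar\delta,\bar\eps>0$, depending on the game, such that for $\delta<\bar\delta$ and $0<\eps\le\bar\eps$ the empirical frequencies converge to the set of profiles within distance
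\begin{equation}\label{eq:old}
f(M\delta+\eps)+\frac{4ML\,f(M\delta)}{\eps}
\end{equation}
of an equilibrium. Here $L$ is a Lipschitz constant of the potential, and $f(\alpha)$ is the largest distance from an $\alpha$-equilibrium to the equilibrium set. The short argument breaks down in this setting, because the losses of the potential need not be summable.

\begin{example}
Consider matching pennies with payoffs $\pm\eta$. Let $\phi$ equal $\eta$ when the row player chooses heads, and $0$ otherwise. The game is at distance $3\eta$ from the potential game in which both players receive $\phi$. Under fictitious play the frequency of heads tends to $1/2$ \citep{robinson}, so the $t$th update changes $\phi$ by about $\pm\eta/(2t)$. Since $\phi$ is bounded, its total gain and its total loss are both infinite.
\end{example}

The original proof handles these losses by following the trajectory. It takes two nested sets of approximate equilibria and estimates the potential between four crossing times. This estimate is used once to show that only one equilibrium is approached infinitely often. It is used again, with other parameters, to bound the excursions from that equilibrium. A semicontinuity argument then removes an auxiliary parameter.

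We instead change the function, so that the short argument applies again. Let $\phi$ be the potential and $\pi(\x)$ an equilibrium nearest to $\x$. We use the median
\[
V=\med\bigl(\phi-\theta,\ \phi\circ\pi,\ \phi+\theta\bigr),
\]
where $\theta\ge0$ is a piecewise linear function of the distance to the equilibria. This function is constant wherever $\phi$ may suffer real losses, and it agrees with $\phi$ far from the equilibria. It is nondecreasing along play up to summable errors, because a median is monotone in its arguments. No passages between equilibria have to be analyzed, and convergence near a single equilibrium comes out at the end. Table~\ref{tab} compares the two results.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
 & \citet{cop} & Theorem \ref{thm} \\ \hline
Radius & $f(M\delta+\eps)+4MLf(M\delta)/\eps$ & $f(M\delta+\eps)+\sqrt{2M}Lf(M\delta)/\eps$ \\ \hline
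Range of $\eps$ & $0<\eps\le\bar\eps$ & all $\eps>0$ \\ \hline
Range of $\delta$ & $\delta<\bar\delta$, with $\bar\delta$ as in \eqref{eq:thresholds} & includes all of these $\delta$ \\ \hline
\end{tabular}
\caption{Limiting neighborhoods for fictitious play in near-potential games.}
\label{tab}
\end{table}

\emph{Related Literature:}
The one-step estimate of Lemma~\ref{lem:step} is due to \citet{msfp} for $\delta=0$ and to \citet{cop} in general. We prove it again, in a form that applies at either end of a step. The function $f$ also comes from \citet{cop}, as does the idea of weighing the gain of the potential away from equilibria against its oscillation near them. \citet{aydin} adapt their excursion argument to decentralized fictitious play, and \citet{mws} reach an analogous conclusion for Markov games.

A second line of work treats perturbed dynamics in general. \citet{bhs} prove that chain recurrent sets are upper semicontinuous under perturbation, which gives qualitative statements. \citet{tadic} and \citet{bolte} obtain rates for biased gradient methods using tools of Morse--Sard and {\L}ojasiewicz type. These works do not state the radius \eqref{eq:old}.

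Two ideas behind $V$ are classical. Lyapunov functions that are constant on each recurrent piece of a system go back to \citet{conley}. Bounding the distance traveled by the change in an objective is standard for descent methods \citep{absil}. Our contribution is the explicit function $V$ and the proof it gives; we know of no earlier use of it. The only outside result that our proofs need is that every finite game has a mixed equilibrium \citep{nash}.

\emph{Paper Organization:}
Section~\ref{sec:pre} fixes notation. Section~\ref{sec:fp} proves the convergence theorem and derives the result of \citet{cop} from it. Section~\ref{sec:end} lists open questions, and the Appendix proves one routine lemma.

\section{Preliminaries}\label{sec:pre}

This section collects the definitions used in the statement and in the proof.

\subsection{Finite Games and Potential Games}

A finite game $\G$ has players $m=1,\dots,M$, finite strategy sets $E^m$, and utilities $u^m:E\to\mathbb R$, where $E=\prod_m E^m$. Let $K$ be the set of mixed strategy profiles, that is, the product of the probability simplices on the sets $E^m$. We identify pure profiles with vertices of $K$ and extend functions on $E$ multilinearly to $K$. In the Euclidean norm, the diameter of $K$ is at most
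\[
D=\sqrt{2M}.
\]

\begin{definition}[Potential Game, Maximum Pairwise Difference]
A game $\hat\G$ with utilities $\hat u^m$ is a \emph{potential game} with potential $\phi:E\to\mathbb R$ if every unilateral deviation changes $\phi$ and the deviator's utility by the same amount \citep{mspg}. The \emph{maximum pairwise difference} $d(\G,\hat\G)$ is the largest discrepancy between the changes in $u^m$ and in $\hat u^m$, over all players $m$ and all their unilateral deviations from pure profiles \citep{cop}.
\end{definition}

Throughout, $\hat\G$ is a potential game with potential $\phi$ and $d(\G,\hat\G)\le\delta$, and $L$ is a Lipschitz constant of $\phi$ on $K$. For every player $m$ and every $q^m\in E^m$,
\begin{equation}\label{eq:mpd}
\Bigl|\bigl(\phi(q^m,\x^{-m})-\phi(\x)\bigr)-\bigl(u^m(q^m,\x^{-m})-u^m(\x)\bigr)\Bigr|\le\delta .
\end{equation}
This holds for pure $\x$ by definition, and for all $\x\in K$ by averaging.

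\subsection{Mixed Strategies and Approximate Equilibria}

The \emph{regret} of $\x\in K$ is
\[
\Gamma(\x)=\max_{m}\ \max_{q^m\in E^m}\ \bigl(u^m(q^m,\x^{-m})-u^m(\x)\bigr)\ \ge 0 .
\]
It is Lipschitz on $K$, being a maximum of finitely many polynomials. The set of $\alpha$-equilibria is the compact set $\X_\alpha=\{\x\in K\mid\Gamma(\x)\le\alpha\}$, and $\X_0\neq\emptyset$ is the set of equilibria.

\begin{definition}[Distance to Equilibria]
Suppose that $\X_0$ is finite. Let $d_0$ be the least distance between two distinct equilibria, with $d_0=\infty$ if there is only one. For each $\x\in K$ fix a nearest equilibrium $\pi(\x)$, and set
\[
h(\x)=\|\x-\pi(\x)\|,\qquad f(\alpha)=\max_{\x\in\X_\alpha}h(\x)\quad(\alpha\ge0).
\]
\end{definition}

The function $h$ is $1$-Lipschitz. The function $f$ is the one used by \citet{cop}. It is nondecreasing, and by its definition
\begin{equation}\label{eq:f}
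h(\x)>f(\alpha)\quad\Longrightarrow\quad\Gamma(\x)>\alpha .
\end{equation}
The next lemma is not used in the proof of Theorem~\ref{thm}. It serves to check that the hypothesis of that theorem holds for small $\delta$, and it is proved in the Appendix.

\begin{lemma}\label{lem:routine}
(i) The function $f$ is upper semicontinuous, and $f(\alpha)\to f(0)=0$ as $\alpha\to0$.

(ii) There is a constant $\Lambda$, depending only on $\G$, such that $\phi$ is $\Lambda$-Lipschitz on $K$ whenever $\delta\le1$.
\end{lemma}

\section{Fictitious Play}\label{sec:fp}

We first estimate the change of the potential in one update. We then construct $V$ and prove the theorem.

\subsection{Discrete-Time Fictitious Play}

\begin{definition}[Fictitious Play]
A sequence $\p_0,\p_1,\dots$ in $E$, with \emph{empirical frequencies} $\mu_t=\frac1t\sum_{s=0}^{t-1}\p_s\in K$, is a \emph{fictitious play} of $\G$ if $p^m_t$ maximizes $u^m(\cdot,\mu_t^{-m})$ for all $m$ and all $t\ge1$. Ties may be broken arbitrarily.
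\end{definition}

Since $\mu_{t+1}-\mu_t=(\p_t-\mu_t)/(t+1)$, we have
\begin{equation}\label{eq:speed}
\|\mu_{t+1}-\mu_t\|\le\frac{D}{t+1}.
\end{equation}
We call $\mu_t$ and $\mu_{t+1}$ the \emph{endpoints} of step $t$. For a function $g$ on $K$ we write $\Delta_t g=g(\mu_{t+1})-g(\mu_t)$. We say that $\mu_t$ \emph{converges to a set} if its distance from that set tends to zero.

\begin{lemma}\label{lem:step}
There is a constant $C\ge0$ such that, with $e_t=C/(t+1)^2$, either endpoint $\y$ of any step $t\ge1$ satisfies
\[
\Delta_t\phi\ \ge\ \frac{\Gamma(\y)-M\delta}{t+1}-e_t .
\]
\end{lemma}

\begin{proof}
The function $\phi$ is a polynomial that is linear in each player's strategy. Taylor's formula and \eqref{eq:speed} therefore give
\[
\Delta_t\phi=\frac1{t+1}\sum_m\bigl(\phi(p^m_t,\mu_t^{-m})-\phi(\mu_t)\bigr)+O(t^{-2}).
\]
By \eqref{eq:mpd}, the $m$th summand is at least $u^m(p^m_t,\mu_t^{-m})-u^m(\mu_t)-\delta$. The gains $u^m(p^m_t,\mu_t^{-m})-u^m(\mu_t)$ are nonnegative, and the largest equals $\Gamma(\mu_t)$. This proves the claim for $\y=\mu_t$. Since $\Gamma$ is Lipschitz, $\Gamma(\mu_{t+1})=\Gamma(\mu_t)+O(1/t)$, and the claim for $\y=\mu_{t+1}$ follows after enlarging $C$.
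\end{proof}

\subsection{Convergence to a Neighborhood of an Equilibrium}

\begin{theorem}\label{thm}
Let $\G$ have finitely many equilibria, and let $\hat\G$ be a potential game with $d(\G,\hat\G)\le\delta$ whose potential $\phi$ is $L$-Lipschitz. Set
\[
R(\eps)=f(M\delta+\eps)+\frac{DL\,f(M\delta)}{\eps},
\]
and suppose that $R(\eps_0)<d_0/2$ for some $\eps_0>0$. Then for every fictitious play of $\G$ there is an equilibrium $\x^*$ such that
\[
\limsup_{t\to\infty}\|\mu_t-\x^*\|\le R(\eps)\qquad\text{for all }\eps>0 .
\]
\end{theorem}

The radius has a simple meaning. To make the potential constant within distance $f(M\delta)$ of an equilibrium, we must alter it by up to $Lf(M\delta)$. Beyond distance $f(M\delta+\eps)$, the potential gains about $\eps/D$ or more per unit of distance traveled. There we can withdraw the alteration at slope $\eps/D$ without losing monotonicity, and it reaches zero at distance $R(\eps)$.

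\begin{proof}
Fix any $\eps>0$ with $R:=R(\eps)<d_0/2$. Put $\rho=f(M\delta)$ and $r=f(M\delta+\eps)$, so that $\rho\le r\le R$. Define
\[
\theta=\frac{\eps}{D}\bigl(R-\max\{h,r\}\bigr)_+,\qquad
V=\med\bigl(\phi-\theta,\ \phi\circ\pi,\ \phi+\theta\bigr),
\]
where $a_+=\max\{a,0\}$ and $\med$ is the middle one of three numbers. The function $\theta$ is $(\eps/D)$-Lipschitz, equals $L\rho$ where $h\le r$, and vanishes where $h\ge R$. The function $V$ is bounded. Since $|\phi-\phi\circ\pi|\le Lh$,
\begin{equation}\label{eq:V}
V=\phi\circ\pi\ \text{ where }h\le\rho,\qquad\quad V=\phi\ \text{ where }h\ge R .
\end{equation}

\emph{Monotonicity of $V$.} Let $H_t=\max\{h(\mu_t),h(\mu_{t+1})\}$. By Lemma~\ref{lem:step}, \eqref{eq:f} and \eqref{eq:speed},
\begin{align}
H_t>r\quad&\Longrightarrow\quad \Delta_t\phi\ \ge\ \frac{\eps}{t+1}-e_t\ \ge\ |\Delta_t\theta|-e_t,\label{eq:far}\\
\rho<H_t\le r\quad&\Longrightarrow\quad \Delta_t\phi\ \ge\ -e_t\ =\ |\Delta_t\theta|-e_t.\label{eq:mid}
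\end{align}
Choose $T\ge1$ with $R+D/(T+1)<d_0/2$. Let $S$ be the set of steps $t\ge T$ with $h>R$ at both endpoints. We claim that
\begin{equation}\label{eq:key}
\Delta_tV\ \ge\ \frac{\eps\,\mathbf 1(t\in S)}{t+1}-e_t\qquad\text{for all }t\ge T .
\end{equation}
For $t\in S$ this follows from \eqref{eq:V} and \eqref{eq:far}. For $t\notin S$, one endpoint lies within $R$ of an equilibrium. Both endpoints are then at distance less than $d_0/2$ from that equilibrium, so $\pi(\mu_t)=\pi(\mu_{t+1})$. If $H_t\le\rho$, then $\Delta_tV=0$ by \eqref{eq:V}. If $H_t>\rho$, then by \eqref{eq:far} and \eqref{eq:mid} none of $\phi-\theta$, $\phi\circ\pi$, $\phi+\theta$ drops by more than $e_t$, and so neither does their median. This proves \eqref{eq:key}.

\emph{Summation.} Since $V$ is bounded and $\sum_t e_t<\infty$, summing \eqref{eq:key} gives
\[
\sum_{t\in S}\frac1{t+1}<\infty .
\]
The harmonic series diverges, so $h(\mu_s)\le R$ for infinitely many $s$. For large $t$ let $s\le t$ be the last such time; then $s\to\infty$ as $t\to\infty$. Every step $j$ with $s<j<t$ belongs to $S$, so by \eqref{eq:speed}
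\[
h(\mu_t)\ \le\ R+\frac{D}{s+1}+\sum_{j\in S,\ j>s}\frac{D}{j+1}\ \longrightarrow\ R .
\]
Thus $\limsup h(\mu_t)\le R<d_0/2$. As the step lengths tend to zero, $\pi(\mu_t)$ is eventually a fixed equilibrium $\x^*$, which does not depend on $\eps$. This proves the bound whenever $R(\eps)<d_0/2$. For the remaining $\eps$, it follows from the bound for $\eps_0$.
\end{proof}

We now obtain the theorem of \citet{cop}, with no upper limit on $\eps$.

\begin{corollary}\label{cor}
Let $\G$ have finitely many equilibria. There is $\bar\delta>0$, depending only on $\G$, with the following property. If $\hat\G$ is a potential game with $L$-Lipschitz potential and $d(\G,\hat\G)\le\delta<\bar\delta$, then for every $\eps>0$ the empirical frequencies of any fictitious play of $\G$ converge to
\[
\Bigl\{\x\in K\ \Bigm|\ \|\x-\x_k\|\le\frac{4f(M\delta)ML}{\eps}+f(M\delta+\eps)\ \text{ for some equilibrium }\x_k\Bigr\}.
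\]
The function $f$ is upper semicontinuous, and $f(\alpha)\to0$ as $\alpha\to0$.
\end{corollary}

\begin{proof}
The properties of $f$ are Lemma~\ref{lem:routine}(i). Choose $\eps_0>0$ with $f(2\eps_0)<d_0/4$. Then choose $0<\bar\delta\le\min\{1,\eps_0/M\}$ with $D\Lambda f(M\bar\delta)/\eps_0<d_0/4$. For $\delta<\bar\delta$, Theorem~\ref{thm} applies with the Lipschitz constant $\min\{L,\Lambda\}$, because then $R(\eps_0)<d_0/2$. Since $K$ is convex, $\mu_t$ converges to $\{\x\in K\mid\|\x-\x^*\|\le R(\eps)\}$. This set lies in the stated one, as $D\le4M$.
\end{proof}

The mere existence of $\bar\delta$ says little, since for a game that is not a potential game a small enough $\bar\delta$ makes the statement vacuous. We therefore check that Theorem~\ref{thm} covers every case that the original proof covers. That proof chooses $a,\bar\delta,\bar\eps>0$ with
\begin{equation}\label{eq:thresholds}
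f(a)<\frac{d_0}4,\qquad M\bar\delta+\bar\eps<a,\qquad f(M\bar\delta+\bar\eps)<\frac{(a-M\bar\delta)\,d_0}{24LM}.
\end{equation}
For any such choice and any $\delta<\bar\delta$, take $\eps_0=a-M\bar\delta$. If $d_0$ is finite, then
\[
R(\eps_0)\le f(a)+\frac{DL\,f(M\bar\delta+\bar\eps)}{a-M\bar\delta}<\frac{d_0}4+\frac{D\,d_0}{24M}<\frac{d_0}2,
\]
so the hypothesis of Theorem~\ref{thm} holds. If $d_0=\infty$, it holds for every $\delta$.

When $\delta=0$ we have $\theta=0$ and $V=\phi$, and the proof reduces to the familiar argument for potential games.

\subsection{Level Sets of the Potential}

Lemma~\ref{lem:step} also gives the two other convergence results for fictitious play in \citet{cop}, their Theorem 6.1 and Corollary 6.1. They are not needed above, and they allow infinitely many equilibria.

\begin{proposition}
For $\eps\ge0$ let $c_\eps$ be the minimum of $\phi$ on $\X_{M\delta+\eps}$. For each $\eps>0$ we have $\phi(\mu_t)\ge c_\eps$ for all large $t$. Moreover, $\mu_t$ converges to $\{\x\in K\mid\phi(\x)\ge c_0\}$.
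\end{proposition}

\begin{proof}
If $\phi<c_\eps$ at an endpoint of step $t$, then $\Gamma>M\delta+\eps$ there. For large $t$, Lemma~\ref{lem:step} then gives $\Delta_t\phi\ge\eps/(2(t+1))$. Hence $\mu_t$ cannot stay in $\{\phi<c_\eps\}$ forever. It also cannot enter this set at a late step, since such a step would lower $\phi$. This proves the first claim.

As $\eps\to0$, the minimizers defining $c_\eps$ accumulate at a point of $\X_{M\delta}$, so $\sup_{\eps>0}c_\eps\ge c_0$. Every limit point of $\mu_t$ therefore has $\phi\ge c_0$, and the second claim follows from the compactness of $K$.
\end{proof}

\section{Conclusions}\label{sec:end}

Once the potential is flattened around each equilibrium, fictitious play in a near-potential game can be analyzed as in a potential game, by summing the increments of one bounded function. We close with two questions.

\paragraph{Other update rules:}
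The proof of Theorem~\ref{thm} uses the dynamics only through \eqref{eq:speed} and Lemma~\ref{lem:step}, and it works for any summable errors $e_t\ge0$. It therefore applies unchanged to $\eta_t$-best responses with $\sum_t\eta_t/t<\infty$, which add $M\eta_t/(t+1)$ to $e_t$. Can the same function handle stochastic updates, whose errors are not absolutely summable?

\paragraph{Size of the neighborhood:}
If $f(\alpha)=O(\alpha)$, then taking $\eps$ of order $\sqrt\delta$ gives a radius of order $\sqrt\delta$. We do not know whether fictitious play can attain this order.

\appendix
\section{Proofs of Section \ref{sec:pre}}

\paragraph{Proof of Lemma \ref{lem:routine}:}
(i) Let $\alpha_n\downarrow\alpha$, and pick $\y_n\in\X_{\alpha_n}$ with $h(\y_n)=f(\alpha_n)$. A subsequence converges to some $\y$, and $\y\in\X_\alpha$ because $\Gamma$ is continuous. Hence $\lim f(\alpha_n)=h(\y)\le f(\alpha)$. Since $f$ is nondecreasing and $f(0)=0$, both claims follow.

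(ii) Let $U$ be the largest change in a player's utility in $\G$ caused by a unilateral deviation of that player. By \eqref{eq:mpd}, a switch between two pure strategies changes $\phi$ by at most $U+1$, whatever mixed strategies $\z^{-m}$ the others use. Fix $q_0\in E^m$. For mixed strategies $x^m$ and $y^m$,
\[
\phi(x^m,\z^{-m})-\phi(y^m,\z^{-m})=\sum_{q\in E^m}\bigl(x^m(q)-y^m(q)\bigr)\bigl(\phi(q,\z^{-m})-\phi(q_0,\z^{-m})\bigr),
\]
which is at most $(U+1)\|x^m-y^m\|_1$ in absolute value. Changing one player at a time gives $|\phi(\x)-\phi(\y)|\le(U+1)\|\x-\y\|_1$. By the Cauchy--Schwarz inequality we may take $\Lambda=(U+1)\bigl(\sum_m|E^m|\bigr)^{1/2}$. \qed

\end{document}
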